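# Sourcing the Kerr geometry with positive energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a regular body source the Kerr geometry down to its would-be horizon without any observer measuring negative energy? The rotating frozen star of Brustein and Medved is compact enough, but its energy density is negative in a finite region at every non-zero spin. Here, we show that the answer is yes. For every $0\le a\le M$, including the extremal value, and every radius $r_0$ outside the horizon, we construct a smooth, horizonless, geodesically complete spacetime that is exactly Kerr for $r\ge r_0$. It obeys the null, weak and strong energy conditions at every point, with no thin shells and no neglected corrections. Its bulk is an exact frozen star whose mass can be arbitrarily close to the irreducible mass. We also prove a Buchdahl-type bound for rotating bodies. For $a<M$, the bound excludes the dominant energy condition when $r_0$ is near the horizon, and it shows that the pressure-to-density ratio of our star grows with the smallest possible power.

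## 1 Introduction

A horizonless object can mimic a rotating black hole if it generates the Kerr field down to just outside the horizon. Must the matter in such an object violate the energy conditions?

The search for Kerr sources is an old one [1]. It has produced interiors obtained by prescribing a metric [2], slowly rotating shells [3], disks of infinite extent [4] and anisotropic bodies whose energy conditions were examined for selected parameters [5]. The usual regularization of Kerr by a mass function $m(r)$ violates the weak energy condition [6]. The interiors of [7] obey the weak and strong conditions according to numerical checks, but they end on a sphere of non-zero size and have no center. The recent rotating black shell [8] has been followed numerically to $a=0.999M$, but its interior has negative vacuum energy and its exterior is not Kerr.

Closest to our aim is the rotating frozen star of Brustein and Medved [9], which is arbitrarily compact for all $0\le a\le M$. To leading order in a small parameter $\varepsilon^2$, its transverse pressures vanish and

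$$8\pi\rho=-8\pi p_r=\frac{(r^2+a^2)(r^2-3a^2\cos^2\theta)}{(r^2+a^2\cos^2\theta)^3}.\tag{1}$$

The null, weak and strong conditions all fail where $r^2<3a^2\cos^2\theta$. A sequel [10] supplies a Lagrangian, a surface layer and a regularized core, but retains this region. To our knowledge, no regular source obeying these conditions has been established at arbitrary spin and compactness.

We construct one. Let $r_+=M+\sqrt{M^2-a^2}$ and $R_+^2=r_+^2+a^2$. Choose any

$$0\le a\le M,\qquad r_0>r_+,\qquad 0<\varepsilon<1,\qquad 0<R_c<R_b<R_+ .$$

**Our main result is that there is a smooth, stationary, axisymmetric metric on $\mathbb R^4$ with the following properties.**

1. It is exactly Kerr for $r\ge r_0$. It is geodesically complete and globally hyperbolic, and it has no horizon.
2. The null, weak and strong energy conditions hold everywhere.
3. Between the areal radii $R_c$ and $R_b$, it is exactly the static frozen star in a rigidly rotating frame. The lapse obeys $N^2\le (r_0^2-2Mr_0+a^2)/(r_0^2+a^2)$ throughout the interior.
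4. The matter carries total mass $M$ and angular momentum $aM$. The mass within $R_b$ is $(1-\varepsilon^2)R_b/2$, which can be arbitrarily close to the irreducible mass $R_+/2$.

**Our second result limits every regular source** of a Kerr exterior with $a\le M$ that is stationary, axisymmetric and invariant under $(t,\phi)\to(-t,-\phi)$. Suppose that the source lies within $r_0$ and that zero-angular-momentum observers (ZAMOs) measure $\rho\ge0$ and $p_1+p_2+p_3\le w\rho$, for a constant $w\ge3$. Then

$$1+w>\frac{r_0-M}{\sqrt{2(r_0^2-2Mr_0+a^2)}}.\tag{2}$$

The dominant energy condition implies these inequalities with $w=3$, so it requires

$$r_0>M+\sqrt{\tfrac{32}{31}\,(M^2-a^2)}.\tag{3}$$

It therefore cannot be added to the list above for any $a<M$. Lemos and Zaslavskii found divergent surface stresses in non-extremal quasi-black-hole limits [11]. The bound (2) applies at finite distance from the horizon and does not assume a small interior lapse. The inequality behind it also extends Andréasson's bound on surface compactness [12] beyond spherical symmetry.

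Several ideas are borrowed. The slowly varying crust adapts the collars of Mantoulidis and Schoen [13] from initial data to spacetimes. The smoothing of shells is a Lorentzian relative of Perelman's gluing [14]. The extremal case uses the cut-and-reflect method of [4], and the bound uses a spinor argument of Hijazi, Montiel and Zhang [15].

Section 2 builds the geometry and matches it to Kerr. Section 3 verifies the energy conditions, computes the mass and angular momentum, and proves (2). After a short conclusion, the appendices treat the smoothing and the extremal case. We set $G=c=1$.

## 2 A positive-energy frozen star: The geometry

### 2.1 The metric

The exterior is the Kerr metric,

$$g=-N^2dt^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\, d\theta^2+\frac{\mathcal A}{\Sigma}\sin^2\theta\,(d\phi-\omega\, dt)^2,\tag{4}$$

where $\Delta=r^2-2Mr+a^2$, $\Sigma=r^2+a^2\cos^2\theta$ and

$$\mathcal A=(r^2+a^2)^2-\Delta a^2\sin^2\theta,\qquad N^2=\frac{\Delta\Sigma}{\mathcal A},\qquad \omega=\frac{2Mar}{\mathcal A}.$$

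Outside the horizon, $(r^2+a^2)\Sigma\le\mathcal A\le(r^2+a^2)^2$. On the horizon, $\omega$ equals the constant $\Omega_H=a/R_+^2$.

The interior consists of a core, a bulk and a crust. We describe it with a rescaled time $\tau$ and a corotating angle $\varphi$, whose relation to $t$ and $\phi$ is fixed by the matching.

The *core* and *bulk* have the metric

$$g=-N_b^2\,d\tau^2+dl^2+R(l)^2(d\theta^2+\sin^2\theta\,d\varphi^2),\tag{5}$$

with $N_b$ constant. The function $R(l)$ is smooth and concave, with $R=l$ near the center and $dR/dl=\varepsilon$ for $R_c\le R\le R_b$. The center is thus flat. After a constant rescaling of time, the bulk metric is that of the static frozen star, $-\varepsilon^2dt^2+dR^2/\varepsilon^2+R^2d\Omega^2$.

The *crust* slowly deforms the round sphere into the Kerr horizon:

$$g=S\left(-e^{2x/\ell}d\tau^2+dx^2\right)+q,\qquad q=R^2\Big(S\,d\theta^2+\frac{\sin^2\theta}{S}d\varphi^2\Big),\qquad S=1-\beta\sin^2\theta .\tag{6}$$

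Here $R$ and $\beta$ are smooth functions of $\xi=\eta x\in[-1,0]$. With a dot denoting $d/d\xi$, we require that

- $\dot R>0$, $R(-1)=R_b$ and $R(0)=R_+$;
- $\beta=0$ near $\xi=-1$, $0\le\beta<\frac12$ for $\xi<0$, and $\beta(0)=a^2/R_+^2\le\frac12$.

In Section 3.1 we take $\ddot R(0)$ sufficiently negative, then $\ell>0$ sufficiently small, and then $\eta>0$ sufficiently small. Setting $N_b=e^{-1/(\eta\ell)}$ makes the induced metrics of the bulk and crust agree.

We call the induced metric on the outer face of the crust $\gamma_0=(-S\,d\tau^2+q)|_{x=0}$. The spheres on that face have positive mean curvature $2\eta\dot R(0)/(R_+\sqrt S)$.

### 2.2 Matching to the exterior

Call a Ricci tensor $\mathcal R_{\mu\nu}$, or its metric, *admissible* if

$$G(v,v)\ge0\quad\text{and}\quad\mathcal R(v,v)\ge0\qquad\text{for all causal }v\ne0 .$$

These are the weak and strong energy conditions, and either implies the null condition. Call it *strictly admissible* if both inequalities are strict. Both sets are convex cones. On a spatially compact stationary region, strict admissibility survives any sufficiently $C^2$-small stationary change of the metric. Section 3.1 shows that (5) is admissible and that (6) is strictly admissible.

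We first join the pieces along thin shells. Let $\gamma$ be the induced metric of a shell, $s$ the outward proper distance, $K=\frac12\partial_s\gamma$ and $B=K^{\rm out}-K^{\rm in}$. We use orthonormal frames in which $e_1$ is radial and $I,J\in\{2,3\}$. Call the shell *positive* if

$$-B(u,u)>0\quad\text{and}\quad -B(u,u)+({\rm tr}B)\,\gamma(u,u)>0\tag{7}$$

for all $u=e_0+V^Ie_I$ with $|V|\le1$. The second expression is $8\pi$ times Israel's surface stress tensor [16] evaluated on $u$.

Appendix A proves that *a positive shell between two admissible regions can be replaced by an arbitrarily thin, smooth, admissible layer*. It is therefore enough to produce positive shells.

Written out, the second expression in (7) is

$$-B_{II}-2B_{0I}V^I-B_{00}|V|^2+B_{II}|V|^2-B_{IJ}V^IV^J .\tag{8}$$

Completing the square gives the following criterion.

> $(\ast)$ If $-B_{II}\ge c>0$ and $|B_{0I}|,|B_{IJ}|\le C$, the shell is positive once $-B_{00}$ exceeds a threshold that depends only on $c$ and $C$.

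*Bulk to crust.* Here $B_{00}=-1/\ell$, $B_{0I}=0$ and $B_{IJ}=-d\,\delta_{IJ}$, where $d=(\varepsilon-\eta\dot R(-1))/R_b$ is positive for small $\eta$. The expressions in (7) are $1/\ell+d|V|^2$ and $2d+(1/\ell-d)|V|^2$. Both are positive.

*Crust to Kerr, for $a<M$.* Hold the crust fixed and cut (4) at $r=r_++\delta<r_0$. Set

$$\tau=\frac{\sqrt{\Delta(r_++\delta)}}{R_+}\,t,\qquad\varphi=\phi-\Omega_Ht .$$

The induced metric on the cut is

$$\gamma_\delta=-\frac{R_+^2\Sigma}{\mathcal A}d\tau^2+\Sigma\,d\theta^2+\frac{\mathcal A}{\Sigma}\sin^2\theta\Big(d\varphi-\frac{R_+(\omega-\Omega_H)}{\sqrt\Delta}d\tau\Big)^2 .\tag{9}$$

Since $\omega-\Omega_H=O(\delta)$ and $\Delta$ has a simple zero, $\gamma_\delta\to\gamma_0$ smoothly as $\delta\to0$.

Add $\chi(x)(\gamma_\delta-\gamma_0)$ to the crust metric, where $\chi$ is a fixed cutoff equal to one near $x=0$ and zero near the bulk. The induced metrics now agree *exactly*, and the crust remains strictly admissible for small $\delta$. We call this step *adjusting* the crust.

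On the Kerr side, $K=\frac12\sqrt{\Delta/\Sigma}\,\partial_r\gamma$. In the ZAMO frame this gives $K_{IJ}=O(\sqrt\delta)$, $K_{0I}=O(1)$ and $K_{00}=-\alpha$, where

$$\alpha=\partial_s\ln N=\sqrt{\frac\Delta\Sigma}\left(\frac{r-M}{\Delta}+\frac r\Sigma\right)-H,\qquad H=K_{II}=\sqrt{\frac\Delta\Sigma}\,\frac{\partial_r\mathcal A}{2\mathcal A}>0.\tag{10}$$

As $\delta\to0$, $-B_{00}$ diverges like $\delta^{-1/2}$ and the other components stay bounded. Moreover, $-B_{II}$ tends to the positive mean curvature of the crust. By $(\ast)$, the shell is positive for all small $\delta$.

*Crust to Kerr, for $a=M$.* Now $\alpha$ stays bounded, so this argument fails. Appendix B constructs a strictly admissible throat that joins the crust to the exterior through two positive shells.

Finally, we smooth all the shells, keeping the layers inside $r_0$. Starting with a slightly larger $R_b$ ensures that the prescribed bulk is untouched.

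### 2.3 Killing vectors and causal structure

Every step preserves the Killing vectors $\partial_t$ and $\partial_\phi$ and the reflection $(t,\phi)\to(-t,-\phi)$. The result is a smooth metric on $\mathbb R\times\mathbb R^3$ with complete spatial slices. Its lapse is bounded above and away from zero, and its shift is $-\omega\partial_\phi$, with both $\omega$ and $|\omega\partial_\phi|$ bounded.

Causal curves therefore have bounded spatial speed with respect to $t$, so the slices are Cauchy surfaces. Slow outward motion relative to the ZAMOs leads from any point to infinity, so there is no horizon.

Along a geodesic with affine parameter $\sigma$ and conserved energy and angular momentum $E$ and $L$, the rate $dt/d\sigma=(E-\omega L)/N^2$ is bounded. The constant norm of the tangent then bounds the spatial velocity as well. Hence every geodesic is complete, which establishes Property 1.

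## 3 A positive-energy frozen star: The matter

### 3.1 The Einstein tensor

It remains to check the static metrics (5) and (6). For a static metric and $v=e_0+v^ie_i$,

$$G(v,v)=G_{00}(1-|\vec v|^2)+\mathcal N_{ij}v^iv^j,\qquad \mathcal R(v,v)=\mathcal R_{00}(1-|\vec v|^2)+\mathcal N_{ij}v^iv^j,\tag{11}$$

where $\mathcal N_{ij}=\mathcal R_{ij}+\mathcal R_{00}\delta_{ij}$. We need the signs of $G_{00}$, $\mathcal R_{00}$ and the matrix $\mathcal N$.

In the core and bulk, the Ricci tensor is diagonal, with

$$\mathcal R_{00}=0,\qquad\mathcal R_{11}=-\frac{2R_{ll}}R\ge0,\qquad\mathcal R_{22}=\mathcal R_{33}=-\frac{R_{ll}}R+\frac{1-R_l^2}{R^2}\ge0 .$$

Since $G_{00}=\frac12\mathcal R_{ii}$, this region is admissible. In the bulk,

$$8\pi\rho=-8\pi p_r=\frac{1-\varepsilon^2}{R^2},\qquad p_\perp=0,\tag{12}$$

so the radial null energy condition is exactly saturated there.

In the crust, let $D$ and $\mathcal K$ be the connection and Gauss curvature of $q$. With $z=\cos\theta$ and $Y=(1-z^2)/S$, we have $q=R^2(dz^2/Y+Yd\varphi^2)$. Then $R^2\mathcal K=-\frac12Y_{zz}$ and, on axisymmetric functions, $R^2D^2=\partial_zY\partial_z$. It follows that

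$$\mathcal K=\frac{1-\beta-3\beta z^2}{R^2S^3},\qquad\frac{D^2\sqrt S}{\sqrt S}=\frac{\beta\,[1-3z^2-\beta(1-z^2)]}{R^2S^3}.\tag{13}$$

The spheres have second fundamental form $k=\partial_xq/(2\sqrt S)$, with trace $H=2\eta\dot R/(R\sqrt S)$. The Hamiltonian constraint gives

$$\begin{aligned}G_{00}&=\mathcal K-\frac{D^2\sqrt S}{\sqrt S}-\frac{\partial_xH}{\sqrt S}-\frac{H^2+|k|^2}2\\[2pt]&=\frac{1-2\beta+\beta^2\sin^2\theta}{R^2S^3}+\eta^2\Big(-\frac{2\ddot R}{RS}+W\Big),\end{aligned}\tag{14}$$

where $W$ is a smooth function of $R,\dot R,\beta,\dot\beta$ and $\theta$.

This shows how the negative energy is removed. The density (1) is the Gauss curvature alone, because the radial metric component in [9] is independent of $\theta$. Our $g_{xx}=S$ keeps the angular dependence that $g_{rr}$ has in Kerr, and its contribution cancels the term $-3\beta z^2$.

The first term in (14) is non-negative, and it is positive for $\xi<0$. Choose $\ddot R(0)$, at fixed $\dot R(0)$, so that the bracket is positive near $\xi=0$. Away from $\xi=0$, the first term dominates for small $\eta$. Hence $G_{00}>0$ throughout the crust, even for $a=M$.

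For constant $R$ and $\beta$, the metric (6) is a warped product of the sphere with two-dimensional anti-de Sitter space of radius $\ell$. The warped-product formulas give

$$\begin{aligned}\mathcal R_{00}&=\frac1{\ell^2S}+\frac{D^2S}{2S}+O(\eta),\qquad\mathcal R_{1I}=O(\eta),\\ \mathcal R_{IJ}&=\mathcal K\delta_{IJ}-\frac{2D_ID_J\sqrt S}{\sqrt S}+O(\eta),\end{aligned}\tag{15}$$

uniformly in $\xi$ and $\theta$. Fix $\ell$ so small that $\mathcal R_{00}$ and $\mathcal N_{IJ}$ are strictly positive at $\eta=0$.

The entry $\mathcal N_{11}$ vanishes at $\eta=0$ and must be found to the next order. The vector $S^{-1}(e^{-2x/\ell}\partial_\tau+e^{-x/\ell}\partial_x)$ is a null gradient, and so is affinely geodesic. With $\Phi=2\ln R$, its Raychaudhuri equation reads

$$\mathcal N_{11}=\frac1S\left[\Big(\frac1\ell+\frac{S_x}S\Big)\Phi_x-\Phi_{xx}\right]-|k|^2=\frac{2\eta\dot R}{\ell RS}+O(\eta^2).\tag{16}$$

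The off-diagonal entries contribute only $O(\eta^2)$ to the Schur complement of $\mathcal N_{IJ}$. Thus $\mathcal N$ is positive definite for small $\eta>0$, and the crust is strictly admissible. With Section 2.2, this proves Property 2.

The matter has a rest frame at every point. This is evident in the core and bulk. Elsewhere in the star, $G$ is strictly positive on null vectors. Hence $G(u,u)$ attains a minimum over unit timelike $u$, and the minimizer is an eigenvector.

### 3.2 Mass and angular momentum

The slices are smooth and have no inner boundary. Stokes' theorem therefore equates the Komar volume integrals to their Kerr surface values:

$$\frac1{4\pi}\int\mathcal R(e_0,\partial_t)\,dV=M,\qquad-\frac1{8\pi}\int\mathcal R(e_0,\partial_\phi)\,dV=aM,\tag{17}$$

where $e_0$ is the ZAMO velocity. The core and bulk are static in the corotating frame, so the outer layers carry all of the angular momentum.

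The rest mass of the core and bulk, defined as in [9], is

$$\int_0^{R_b}4\pi R^2\rho\,dR=\Big[\tfrac12R\,(1-R_l^2)\Big]_0^{R_b}=\tfrac12(1-\varepsilon^2)R_b .\tag{18}$$

This proves Property 4. The irreducible mass found in [9] is recovered as $\varepsilon\to0$ and $R_b\to R_+$.

The reflection symmetry makes the extrinsic curvature $\Theta$ of the $t$-slices traceless. The Hamiltonian constraint and the stationary lapse equation are then

$${}^{(3)}\mathcal R=16\pi\rho+|\Theta|^2,\qquad\nabla^2N=N\left[|\Theta|^2+4\pi(\rho+p_1+p_2+p_3)\right].\tag{19}$$

By the strong energy condition, $N$ is subharmonic. Its maximum over the star is attained at $r=r_0$, where $N^2\le\Delta/(r_0^2+a^2)$. This completes Property 3.

### 3.3 A bound on the pressure

Now consider an arbitrary smooth source with the symmetries stated in the Introduction. By regular we mean that $N>0$ and that the part of a slice inside $r_0$ is a compact, connected, orientable manifold bounded only by the sphere $r=r_0$. The symmetries of the interior enter only through (19).

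If $\rho\ge0$ and $p_1+p_2+p_3\le w\rho$ with $w\ge3$, then (19) gives

$${}^{(3)}\mathcal R\ge0,\qquad\frac{\nabla^2N}N\le\frac{1+w}4\,{}^{(3)}\mathcal R .$$

For any Lipschitz function $f$, integrate the divergence of $f^2\nabla\ln N$ and complete a square:

$$\oint\alpha f^2=\int\Big(f^2\frac{\nabla^2N}N+|\nabla f|^2-|\nabla f-f\nabla\ln N|^2\Big)\le(1+w)\int\Big(|\nabla f|^2+\tfrac14{}^{(3)}\mathcal Rf^2\Big).\tag{20}$$

We use two results from [15]. They hold on a compact spin three-manifold with ${}^{(3)}\mathcal R\ge0$ and boundary mean curvature $H\ge0$; every orientable three-manifold is spin. Let $\mathcal D$ be the Dirac operator of the boundary. First, there is a smooth harmonic spinor $\psi$ with any prescribed smooth projection onto the non-negative eigenspaces of $\mathcal D$. Second, every harmonic spinor obeys

$$\int\Big(|\nabla\psi|^2+\tfrac14{}^{(3)}\mathcal R|\psi|^2\Big)=\oint\Big(\langle\mathcal D\psi,\psi\rangle-\tfrac12H|\psi|^2\Big).\tag{21}$$

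Following [15], prescribe an eigenspinor with the lowest non-negative eigenvalue $\lambda_1$. The rest of the boundary value lies in the negative eigenspaces, so $\oint\langle\mathcal D\psi,\psi\rangle\le\lambda_1\oint|\psi|^2$. Put $f=|\psi|$ in (20) and use $|\nabla|\psi||\le|\nabla\psi|$. Since $\psi$ is not identically zero on the boundary,

$$\min_{r=r_0}\Big(\alpha+\frac{1+w}2H\Big)\le(1+w)\lambda_1 .\tag{22}$$

This inequality involves only the exterior geometry.

For Schwarzschild, $\lambda_1=1/r_0$, $H=2N/r_0$ and $\alpha=(1-N^2)/(2r_0N)$. Then (22) becomes

$$\frac{2M}{r_0}\le1-\frac1{(1+2w)^2}.$$

This is Andréasson's sharp bound [12] at the surface, obtained without spherical symmetry of the interior or a sign condition on the radial pressure.

For Kerr, we claim that $\lambda_1\le1/r_0$. Write the boundary metric as $dl^2+\varrho^2d\phi^2$, with $dl=\sqrt\Sigma\,d\theta$ and $\varrho=\sqrt{\mathcal A/\Sigma}\,\sin\theta$. The spectrum of $\mathcal D$ is symmetric about zero. Applying the Rayleigh principle for $\mathcal D^2$ to the spinor $\varrho^{-1/2}e^{i\phi/2}(y,0)$ gives

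$$\lambda_1^2\int y^2\,dl\le\int\Big(\frac{dy}{dl}-\frac y{2\varrho}\Big)^2dl .$$

Take $y=\sqrt{\sin\theta}\,\cos(\theta/2)$, for which the spinor is Lipschitz at both poles. Then

$$\frac{dy}{dl}-\frac y{2\varrho}=\frac y{\sqrt\Sigma}\left[-\tan\frac\theta2+\frac{1-\Sigma/\sqrt{\mathcal A}}{2\sin\theta}\right].$$

Because $0\le1-\Sigma/\sqrt{\mathcal A}\le\sin^2\theta$, the bracket has modulus at most $\tan(\theta/2)$. The claim follows from $\Sigma\ge r_0^2$ and $\int y^2\tan^2(\theta/2)\,d\theta=\int y^2d\theta$.

Finally, (10) and $\Sigma\le2r_0^2$ give

$$\alpha+\frac{1+w}2H\ge\alpha+H>\frac{r_0-M}{r_0\sqrt{2\Delta}} .$$

Inserting this in (22) proves (2). Setting $w=3$ and $\Delta=(r_0-M)^2-(M^2-a^2)$ proves (3).

For fixed $a<M$, the bound forces $w$ to grow at least as $(r_0-r_+)^{-1/2}$. Our star attains this power when $\delta=(r_0-r_+)/2$. The surface density of its outer shell stays bounded away from zero, while its surface pressures are $\alpha/8\pi+O(1)=O(\delta^{-1/2})$. Elsewhere the ratio of pressure to density is bounded independently of $\delta$. By (24) below, sufficiently thin smoothing preserves these estimates.

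## 4 Conclusion

Every Kerr exterior with $0\le a\le M$, cut arbitrarily close to its horizon, has a smooth source that obeys the null, weak and strong energy conditions. The source keeps the string-fluid bulk, large redshift and rest mass of the rotating frozen star, without its negative energy. Below extremality, a large pressure-to-density ratio is unavoidable, and we have found the exact power with which it diverges.

As in [9], the stress tensor is read off from the metric. We have not supplied a Lagrangian for the outer layers or studied stability, including the ergoregion instability [17]. The constant in (3) is not optimal. At $a=M$ that bound gives no restriction, and we leave open whether the dominant energy condition can then hold for every $r_0>M$.

## Appendix A: Smoothing a positive shell

Write the two metrics in Gaussian coordinates as $g_\pm=ds^2+\gamma_\pm(s)$ for $\pm s\ge0$. Extend each smoothly across $s=0$, respecting the symmetries. Then $\gamma_+-\gamma_-=2sB+s^2E(s)$ with $E$ smooth.

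Define $F$ by $F(y)=0$ for $y\le-1$ and $F''\propto\exp[-1/(1-y^2)]$ on $|y|<1$, with $F''=0$ elsewhere and $\int F''=1$. Then $F(y)-y=F(-y)$. Since $F''$ increases on $(-1,0]$, we have $0\le F\le F'\le F''$ there. Let $\chi(y)$ be a smooth step from $0$ at $y\le-\frac12$ to $1$ at $y\ge\frac12$, and set

$$\gamma_\lambda=\gamma_-+2\lambda F(s/\lambda)B+\chi(s/\lambda)\,s^2E .\tag{23}$$

The metric $g_\lambda=ds^2+\gamma_\lambda$ is smooth and equals $g_\pm$ for $\pm s\ge\lambda$.

Second $s$-derivatives enter the Ricci tensor only through $-\frac12\gamma_{ss}-\frac12{\rm tr}(\gamma^{-1}\gamma_{ss})\,ds^2$, where $\gamma_{ss}=\partial_s^2\gamma$. It follows that, for $\pm s\ge0$,

$$\mathcal R[g_\lambda]=\mathcal R[g_\pm]+\frac{F''(s/\lambda)}\lambda\big[\mathcal B+O(\lambda)\big],\qquad\mathcal B=-B-({\rm tr}B)\,ds^2 .\tag{24}$$

To justify the error term, consider two regions. For $|s|\le\lambda/2$, the omitted terms are bounded and $F''$ has a positive lower bound. For $\lambda/2\le|s|<\lambda$, we have $\gamma_\lambda=\gamma_\pm+2\lambda F(-|s|/\lambda)B$. The omitted terms are then $O(F+F')$ evaluated at $-|s|/\lambda$, which is $O(F'')$.

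The same estimates cover the change from a $g_\pm$-orthonormal frame to a $g_\lambda$-orthonormal frame. Thus (24) holds for frame components, and the shift of the light cones is accounted for.

The Einstein tensor associated with $\mathcal B$ is $-B+({\rm tr}B)\gamma$, with no normal components. A non-zero causal vector has the form $v=u+c\,\partial_s$, where $u$ is tangent, causal and non-zero, and $0\le c^2\le-\gamma(u,u)$. The Einstein tensor is positive on $v$ by (7). Also, $\mathcal B(v,v)=-B(u,u)-c^2\,{\rm tr}B$ lies between the two expressions in (7).

Hence $\mathcal B$ is strictly admissible. By (24), so is $g_\lambda$ on $|s|<\lambda$ for all small $\lambda$.

## Appendix B: The extremal throat

Set $a=M=1$ and, in this appendix, $\Sigma=1+\cos^2\theta$. With a new radial coordinate $x$, consider the metrics

$$g_n=\Sigma\left(-n^2dT^2+dx^2+d\theta^2\right)+\frac{4\sin^2\theta}\Sigma(d\varphi+f\,dT)^2,\qquad f_x=n(x),\tag{25}$$

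with their natural orthonormal coframes $e^0,\dots,e^3$. The choice $n=f=e^x$ is the near-horizon geometry of extremal Kerr [18]. It is the smooth limit of (4) as $\delta\to0$, with $r=1+\delta e^x$, $T=\delta t/2$ and $\varphi=\phi-t/2$.

Let $b=n_x/n$. A surface of constant $x$ has induced metric $\gamma_0$, after a rescaling of time and a rigid rotation. It has $K_{00}=-b/\sqrt\Sigma$, $|K_{03}|=\sin\theta/\Sigma^{3/2}$ and $K_{IJ}=0$. By $(\ast)$, there is a number $b_*>2$ such that a surface with $b=b_*$ joins the crust through a positive shell.

The exterior has $b=1$. We must therefore raise $b$ to $b_*$, moving inward, while keeping the metric admissible.

### B.1 Curvature

Consider $-e^{2\nu}dT^2+e^{2\mu_1}dx^2+e^{2\mu_2}d\theta^2+e^{2\psi}(d\varphi+f\,dT)^2$, with $\psi=\psi(\theta)$ and $f=f(x)$. Let a prime denote $\partial_\theta$ and put $Q=e^{\psi-\nu-\mu_1}f_x$. The standard formulas [19] reduce to

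$$\begin{aligned}
\mathcal R_{00}&=e^{-2\mu_1}[\nu_{xx}+\nu_x(\nu-\mu_1+\mu_2)_x]+e^{-2\mu_2}[\nu''+\nu'(\nu+\psi+\mu_1-\mu_2)']-\tfrac12Q^2,\\
\mathcal R_{33}&=-e^{-2\mu_2}[\psi''+\psi'(\nu+\psi+\mu_1-\mu_2)']-\tfrac12Q^2,\\
\mathcal R_{12}&=-e^{-\mu_1-\mu_2}[\nu_x'+\nu_x(\nu-\mu_1)'-(\nu+\psi)'(\mu_2)_x],\\
G_{22}&=e^{-2\mu_1}[\nu_{xx}+\nu_x(\nu-\mu_1)_x]+e^{-2\mu_2}[\nu'\psi'+(\nu+\psi)'\mu_1']-\tfrac14Q^2,
\end{aligned}\tag{26}$$

together with $\mathcal R_{03}\propto(e^{\mu_2}Q)_x$ and $G_{11}=\mathcal R_{00}-\mathcal R_{33}-G_{22}$. The Bianchi identity fixes the one remaining component, because a tensor $u\,(e^3e^3-e^0e^0)$ has divergence $-u\,d(\nu+\psi)$.

For (25), one finds

$$\mathcal R[g_n]=P\,\Pi,\qquad P=b_x+b^2-1,\qquad\Pi=\frac{e^0e^0-e^1e^1}\Sigma .\tag{27}$$

The Einstein tensor associated with $\Pi$ is $(e^2e^2+e^3e^3)/\Sigma$. Raising $b$ inward from $1$ requires $P<0$ somewhere, which must be compensated by a further perturbation.

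For a tensor $U$ with $x$-independent frame components, let $\mathcal L_bU$ be $e^{2x}$ times the linearized Ricci tensor of the perturbation $e^{-2x}U$. The linearization is about a vacuum member of (25), at a point where $n_x/n=b$.

### B.2 Two perturbations

The first perturbation is conformal, $U_0=-2g_n$. It gives $\delta G=2\nabla\nabla e^{-2x}-2g_n\Box e^{-2x}$, so

$$e^{2x}(\delta G_{00},\,\delta G_{01},\,\delta G_{11})=(8,\,0,\,4b)/\Sigma .$$

Thus $\delta G$ is positive on causal vectors in the $01$-plane, and $\delta\mathcal R$ is positive on the null vectors in that plane. These are exactly the causal vectors on which the Einstein and Ricci forms of $\Pi$, respectively, vanish. On all others, those forms are positive. By compactness, there is a constant $\Lambda>0$ such that

$$\mathcal L_bU_0+\Lambda\Pi\quad\text{is strictly admissible for }\tfrac12\le b\le b_* .\tag{28}$$

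The second perturbation is built on the background $n=f=e^x$. On the northern hemisphere, perturb $(\nu,\mu_1,\mu_2)$ by $e^{-2x}(A_0,A_1,A_2)$, where

$$A_0=-\ln(1+\cos\theta),\qquad A_2=\tfrac12\sin^2\theta,\qquad A_1=A_2-A_0 .$$

This is smooth on the axis. Because $A_2=A_0+A_1$, linearizing (26) gives $\delta\mathcal R_{33}=\delta\mathcal R_{03}=0$ and

$$\begin{aligned}\Sigma e^{2x}\delta\mathcal R_{00}&=A_0''+\cot\theta\,A_0'=1,\\ \Sigma e^{2x}\delta\mathcal R_{12}&=A_2'-2\cot\theta\,A_2=0,\\ \Sigma e^{2x}\delta G_{22}&=\cot\theta\,A_2'+2A_2=1 .\end{aligned}$$

Hence $\delta\mathcal R=e^{-2x}\Pi$.

Next, add the Lie derivative of the background along $e^{-2x}(4\cos\theta\,\partial_x-2\sin\theta\,\partial_\theta)$. This leaves $\delta\mathcal R$ unchanged and creates no $x\theta$ component. It displaces the equator to $\theta=\pi/2+\zeta$, with $\zeta=-2e^{-2x}$.

The background equator is totally geodesic, and on it $\nu''=\mu_1''=1$ and $\psi''=-2$. The linearized extrinsic curvature toward the south is therefore

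$$\begin{aligned}K_{00}&=-(e^{-2x}A_0'+\zeta-\zeta_x)=5e^{-2x},&K_{33}&=-2\zeta=4e^{-2x},\\ K_{11}&=e^{-2x}A_1'+\zeta-\zeta_{xx}=5e^{-2x},&K_{03}&=-\zeta_x=-4e^{-2x}.\end{aligned}$$

Extend the perturbation to the southern hemisphere by reflection. It is continuous and has an equatorial shell with $B=-2K$. For $u=e_0+V_1e_1+V_3e_3$,

$$e^{2x}K(u,u)=1+5V_1^2+4(1-V_3)^2>0,\qquad e^{2x}\,{\rm tr}K=4>0 .$$

Both inequalities in (7) follow.

Now apply the interpolation (23) to the two perturbations, with $s=\theta-\pi/2$. The argument for (24) applies to the linearized Ricci tensor. The kink in the $\theta\theta$ component is harmless, because the second $\theta$-derivative of that component does not occur. We obtain a smooth perturbation $e^{-2x}U$ for which $\mathcal L_1U-\Pi$ is admissible.

With $U_1=2U+U_0/\Lambda$, it follows that

$$\mathcal L_1U_1-\Pi=2(\mathcal L_1U-\Pi)+\Lambda^{-1}(\mathcal L_1U_0+\Lambda\Pi)\quad\text{is strictly admissible.}\tag{29}$$

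This is the perturbation that permits $P<0$.

### B.3 The nonlinear metric

For $x\le0$, let $m=m_0e^{-2x}$ with $m_0>0$ small. Given a smooth function $\chi(x)\in[0,1]$, define

$$g=g_n+m\big[(1-\chi)U_0+\chi U_1\big]-m_0U_0,\qquad P=m\big[(1-\chi)\Lambda-\chi\big].\tag{30}$$

The tensors $U_0$ and $U_1$ keep their frame components. The function $n$ is determined by (27), with $n(0)=f(0)=1$ and $b(0)=1-4m_0$.

At any given $x$, a rescaling of $T$ and a rigid rotation set $n=1$ and $f=0$. The metric and its first two derivatives there depend smoothly on $b,m,m_0,\chi,\chi_x$ and $\chi_{xx}$ alone. The last term of $g$ is a constant rescaling, which produces no Ricci tensor at first order. Since $m_0\le m$, Taylor's theorem gives

$$\mathcal R[g]=m\Big[(1-\chi)(\mathcal L_bU_0+\Lambda\Pi)+\chi(\mathcal L_bU_1-\Pi)+O(m+|\chi_x|+|\chi_{xx}|)\Big],\tag{31}$$

uniformly for $\frac12\le b\le b_*$, however long the throat is.

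Put $Z=(b-1)/(b+1)$. By (28), (29) and convexity, there are constants $0<Z_0\le\frac14$ and $L>0$ such that, for small $m$, the metric is strictly admissible in both of these situations:

- $\chi$ vanishes identically and $\frac12\le b\le b_*$;
- $|Z|\le Z_0$, and $\chi$ is either constant or follows a fixed step profile stretched over the length $L$.

In terms of the depth $y=-x$, equation (27) becomes

$$\frac{dZ}{dy}=2Z-\frac P2(1-Z)^2,\qquad\text{or}\qquad\frac d{dy}\frac Zm=\frac{(1-Z)^2}2\big[\chi-(1-\chi)\Lambda\big].\tag{32}$$

Let $\chi$ vanish near $y=0$ and rise to $1$ by $y=L$. Keep it at $1$ until the first depth $y_*$ at which $Z=Z_1\equiv\frac12Z_0e^{-2L}$. Then return it to $0$ over $[y_*,y_*+L]$.

On $[0,L]$, the ratio $Z/m$ is bounded independently of $m_0$. On the plateau, it increases at a rate between $\frac14$ and $1$. Hence $Z\ge-O(m_0)$ and $y_*$ is finite. As $m_0\to0$, the upper rate gives $y_*\to\infty$, and the lower rate then gives $m(y_*)=O(1/y_*)\to0$.

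Beyond $y_*$, the solution therefore converges to $Z_1e^{2(y-y_*)}$ on bounded intervals of $y-y_*$. For small $m_0$, we thus have $|Z|\le Z_0$ during the second step, and $b$ reaches $b_*$ within a bounded further distance. We end the throat there. Since $m\to0$ uniformly on the whole throat, it is strictly admissible for small $m_0$.

At the inner end, the induced metric and extrinsic curvature tend to those of a surface of (25) with $b=b_*$. For small $m_0$, adjusting the crust gives an exact match and a positive shell. Fix such an $m_0$.

At the outer end, the induced metric equals that of the near-horizon geometry. The jump to that geometry is

$$B=-\frac{m_0}{\sqrt\Sigma}\,(4e^0e^0+2\gamma).$$

The expressions in (7) are $2m_0(1+|V|^2)/\sqrt\Sigma$ and $4m_0/\sqrt\Sigma$, so this shell is positive.

The induced metric and extrinsic curvature of extremal Kerr at $r=1+\delta$ converge to their near-horizon values as $\delta\to0$. For small $\delta$, adjusting the throat near $x=0$ therefore gives an exact match to Kerr through a positive shell. This completes the case $a=M$.
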